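\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\GG}{G}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\MU}{MU}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\asr}{asr}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
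\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}

\title[Surjective stability and the stable rank]{Surjective stability for Chevalley groups and the stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all embeddings of root systems for which surjective stability of $\K_1$ follows from a bound on the stable rank of the ring. Outside the types $\rA_l$ and $\rC_l$ there are exactly three: $\rB_3\subset\rB_4$, $\rD_4\subset\rB_4$ and $\rD_4\subset\rD_5$. Every simply connected Chevalley group of type other than $\rA_l,\rC_l$ differs from its elementary subgroup over some three-dimensional regular domain of stable rank one. Witt cancellation and homology stability for orthogonal groups also fail over rings of stable rank one, in arbitrarily large rank.
\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative and unital, and $\Phi$ is a reduced irreducible root system of rank at least $2$. We write $\GG(\Phi,R)$ for the simply connected Chevalley group and $\E(\Phi,R)$ for its elementary subgroup. The latter is normal \cite{Ta}, and the quotient is denoted by $\K_1(\Phi,R)$. Let $\Psi\subset\Phi$ be a closed subsystem, possibly reducible. We say that {\it surjective stability holds for $\Psi\subset\Phi$ over $R$} if the natural map $\GG(\Psi,R)\to\K_1(\Phi,R)$ is onto.

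The classical sufficient conditions involve the stable rank $\sr(R)$ and the absolute stable rank $\asr(R)\geq\sr(R)$. They are due to H.~Bass \cite{Ba}, L.~Vaserstein \cite{Va} and M.~Stein \cite{St}.

\begin{thm}\label{classical}
Surjective stability holds for $\rA_{l-1}\subset\rA_l$ if $\sr(R)\leq l$, and for $\rC_{l-1}\subset\rC_l$ if $\sr(R)\leq 2l-1$. It holds for $\rB_{l-1}\subset\rB_l$ and $\rD_{l-1}\subset\rD_l$ if $\asr(R)\leq l-1$.
\end{thm}

Outside the types $\rA_l$ and $\rC_l$ the known surjectivity theorems require more than a bound on $\sr(R)$. They use the absolute stable rank, the $\Lambda$-stable rank, the dimension, or a similar condition, see \cite{St}, \cite{Pl}, \cite{BPT}, \cite{Gv} and the account in \cite{KPV}. The same is true of Witt cancellation \cite{MKV} and of homology stability for orthogonal groups \cite{MK}.

There were reasons to hope that the stronger conditions are superfluous. S.~Sinchuk showed that the ordinary stable rank is enough for injective stability of unitary $\K_1$ \cite{Si1}. It is also enough to describe the stabilization kernel in type $\rB_l$ one step below the stable range \cite{Si2}. If $\sr(R)=1$, the group $\E(\Phi,R)$ has a Gauss decomposition for every $\Phi$ \cite{SSV}. Yet, to our knowledge, it has remained open even whether $\sr(R)=1$ implies $\GG(\Phi,R)=\E(\Phi,R)$.

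In this article we decide, for every embedding, whether the stable rank controls surjective stability. We regard $\rB_2$ as $\rC_2$ and $\rD_3$ as $\rA_3$.

\begin{thm}\label{main}
For a proper closed subsystem $\Psi\subset\Phi$ the following are equivalent.
\begin{enumerate}
\item Surjective stability holds over all rings of stable rank $1$.
\item It holds over all regular noetherian domains of finite Krull dimension and stable rank $1$.
\item Either $\Phi$ has type $\rA_l$ or $\rC_l$, or the embedding is one of
$$\rB_3\subset\rB_4,\qquad \rD_4\subset\rB_4,\qquad \rD_4\subset\rD_5.$$
\end{enumerate}
For these three embeddings it suffices that $\sr(R)$ be at most $3$, $4$ and $4$, respectively.
\end{thm}

Thus $\asr$ may be replaced by $\sr$ in Theorem~\ref{classical} for $\rB_4$ and $\rD_5$. For $\rB_3$, $\rD_4$ and all orthogonal groups beyond $\rD_5$, no bound on the stable rank is sufficient.

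\begin{thm}\label{nontrivial}
Suppose that $\Phi$ is not of type $\rA_l$ or $\rC_l$, and let $k$ be any field. There is a regular noetherian domain $R\supset k$ such that
$$\dim R=3,\qquad \sr(R)=1,\qquad \GG(\Phi,R)\neq\E(\Phi,R).$$
\end{thm}

The same construction applies to other stability questions. Denote by $V_{2n}$ the split quadratic space of rank $2n$ and by $\OO_{2n}$ its orthogonal group.

\begin{thm}\label{others}
For every $n\geq2$ there is a regular noetherian domain $R_n$ of dimension $n$ and stable rank $1$ with the following properties.
\begin{enumerate}
\item One has $\asr(R_n)=n+1$.
\item Some quadratic space $W\not\cong V_{2n}$ over $R_n$ satisfies $W\perp V_2\cong V_{2n}\perp V_2$.
\item The map $H_1(\OO_{2n}(R_n),\ZZ)\to H_1(\OO_{2n+2}(R_n),\ZZ)$ is not surjective.
\item Some projective $R_n$-module of rank $n$ has no unimodular element.
\end{enumerate}
\end{thm}

\begin{cor}
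There is a ring $R$ with $\sr(R)=1$ and $\asr(R)=\infty$ for which the groups $H_1(\OO_{2n}(R),\ZZ)$ do not stabilize.
\end{cor}
\begin{proof}
The product $\prod_n R_n$ has stable rank $1$, and each $R_n$ is a direct factor of it.
\end{proof}

Our counterexamples come from one observation: a smooth algebra can be enlarged to a noetherian ring of stable rank one without changing its Chow ring or its algebraic cobordism. We apply this to the coordinate ring of the group itself. Torsion in the Chow rings of groups then handles most embeddings. For $\rB_l$ and $\rD_{l+1}$ with $l$ a power of two we need cobordism. The obstruction there is the one that excludes real division algebras of dimension $2l>8$, and this explains the three exceptions. The exceptions themselves are established by a calculation with spinors.

\section{Principal notation}

\subsection{Spinor groups}\label{ssSpin}
For the facts in this subsection see \cite{Ch} and \cite{Kn}. Let $M_n$ be the free $R$-module with basis $e_1,\ldots,e_n$, and let $e_{-1},\ldots,e_{-n}$ be the dual basis. Put
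$$V_{2n}=M_n\oplus M_n^*,\quad q(m+\mu)=\mu(m),\qquad V_{2n+1}=V_{2n}\perp Re_0,\quad q(e_0)=1.$$
The polar form of $q$ is written $\langle\ ,\ \rangle$. The groups $\GG(\rD_n,-)=\Spin_{2n}$ and $\GG(\rB_n,-)=\Spin_{2n+1}$ lie in the even Clifford algebras of these spaces. Their root unipotents are the elements $1+te_ie_j$ with $i\neq0,\pm j$. If $u$ is isotropic and $w\perp u$, then $1+uw$ acts on vectors by
\begin{equation}\label{eichler}
x\mapsto x+\langle x,w\rangle u-\langle x,u\rangle w-q(w)\langle x,u\rangle u.
\end{equation}

We embed $V_{2n+1}$ into $V_{2n+2}$ by $e_0=e_{n+1}+e_{-n-1}$. Then $\Spin_{2n+1}$ is the stabilizer of $e_{n+1}-e_{-n-1}$ in $\Spin_{2n+2}$, and $\Spin_{2n}$ is the common stabilizer of $e_{n+1}$ and $e_{-n-1}$. Moreover, $\E(\rD_n,R)\leq\E(\rB_n,R)\leq\E(\rD_{n+1},R)$.

The spin module of $\Spin_9$ is the exterior algebra $S=\bigwedge M_4$. A vector $m\in M_4$ acts on it by exterior multiplication, $\mu\in M_4^*$ by the contraction $\iota_\mu$, and $e_0$ by $(-1)^i$ in degree $i$. We write $\psi_0,\ldots,\psi_4$ for the homogeneous components of $\psi\in S$, and put $\omega=e_1\wedge\ldots\wedge e_4$. The elements $1+me_0$ and $1+\mu e_0$ lie in the two standard maximal unipotent subgroups, hence in $\E(\rB_4,R)$. They act by
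\begin{equation}\label{short}
\psi_i\mapsto\psi_i+(-1)^{i-1}m\wedge\psi_{i-1},\qquad
\psi_i\mapsto\psi_i+(-1)^{i+1}\iota_\mu\psi_{i+1},
\end{equation}
respectively.

The map $\psi\mapsto\widetilde\psi=\psi_0+\psi_2+\psi_4+(\psi_1+\psi_3)\wedge e_5$ identifies $S$ with a half-spin module of $\Spin_{10}$. There is a $\Spin_{10}$-equivariant quadratic map $\kappa\colon S\to V_{10}$. It is defined over $\ZZ$ by requiring that $2\langle\kappa(\psi),x\rangle$ be the coefficient of $\omega\wedge e_5$ in $\widetilde\psi^{\,\mathrm{rev}}\wedge x\widetilde\psi$, where $\mathrm{rev}$ reverses the order of factors. The form $Q(\psi)=\langle\kappa(\psi),e_5-e_{-5}\rangle$ is then $\Spin_9$-invariant. Expanding the definition gives
\begin{equation}\label{kappa}
\kappa(1+\omega)=e_{-5},\qquad Q(\psi)\,\omega=\psi_0\psi_4+\psi_1\wedge\psi_3-\mathrm{pf}(\psi_2)\,\omega,
\end{equation}
where $\mathrm{pf}$ is the Pfaffian.

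\subsection{Chow rings and algebraic cobordism}
Fix a field $k$. The letter $h$ stands either for the Chow ring $\CH$ or, when $\operatorname{char}k=0$, for algebraic cobordism $\Omega$. Both are contravariant functors from smooth quasi-projective varieties to graded rings, and both vanish in degrees above the dimension. We use the following properties, see \cite{Fu} and \cite{LM}.
\begin{itemize}
\item[(H1)] If $Y\to X$ is a torsor under a vector bundle, then $h(X)\cong h(Y)$.
\item[(H2)] For a closed $Z\subset X$ the map $h(X)\to h(X\setminus Z)$ is onto. Its kernel consists of the classes pushed forward from $Z$.
\item[(H3)] If $i\colon Z\to X$ is a smooth principal divisor, then $i_*i^*=0$.
\item[(H4)] If $Z$ has codimension $>d$, the kernel in (H2) lies in the ideal generated by the elements of degree $>d$.
\end{itemize}
For $\Omega$ the last property is the generalized degree formula: over the Lazard ring, the cobordism of $Z$ is generated by resolutions of irreducible closed subvarieties of $Z$. When $k=\CC$ there are natural maps $\Omega^i(X)\to\MU^{2i}(X(\CC))$ and $\CH^i(X)\to H^{2i}(X(\CC),\FF_2)$, which respect the classes of smooth closed subvarieties.

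Given an integer $d\geq0$, we write $\bar h(X)$ for the quotient of $h(X)$ by the ideal generated by the elements of degree $>d$. For $h=\CH$ this is the part of degree $\leq d$. If $d\geq\dim X$, then $\bar h(X)=h(X)$. We abbreviate $h(\Spec A)$ to $h(A)$.

The Chow ring of a split semisimple group does not depend on $k$, is finite in positive degrees, and takes direct products to tensor products \cite{Gr}. We need the following entries of the tables in \cite{Kac}.

\begin{lemma}\label{tables}
Let $G$ be split, simple and simply connected.
\begin{enumerate}
\item If $G$ is not of type $\rA_l$ or $\rC_l$, then $\CH^3(G)\neq0$.
\item The ring $\CH(G)$ has $3$-torsion exactly for $\rF_4,\rE_6,\rE_7,\rE_8$, and then it has $3$-torsion in degree $4$.
\item It has $5$-torsion exactly for $\rE_8$, and then it has $5$-torsion in degree $6$.
\item The group $\CH^5(G)$ is zero for $\rE_6$ and nonzero for $\rE_7$.
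\end{enumerate}
\end{lemma}

\subsection{Stability conditions}
A {\it shortening} of a column $(a_1,\ldots,a_{n+1})$ is a column of the form $(a_1+t_1a_{n+1},\ldots,a_n+t_na_{n+1})$. The inequality $\sr(R)\leq n$ means that every unimodular column of height $n+1$ has a unimodular shortening. The inequality $\asr(R)\leq n$ means that every column of height $n+1$ has a shortening which lies in exactly the same maximal ideals. Both conditions pass to larger $n$ and to quotient rings. For noetherian $R$ one has $\asr(R)\leq\dim R+1$ by \cite{EO}.

If $\sr(R)\leq n-1$, the elementary linear group $\E(n,R)$ is transitive on unimodular columns of height $n$. Together with Theorem~\ref{classical}, this shows that for $\sr(R)=1$ the groups of types $\rA_l$ and $\rC_l$, including $\rA_1$, coincide with their elementary subgroups.

\begin{lemma}\label{sphere}
Let $n\geq3$ and $\sr(R)\leq n-1$. Then $\E(\rD_n,R)$ is transitive on the vectors $v\in V_{2n}$ with $q(v)=-1$. Hence $\Spin_{2n}(R)=\E(\rD_n,R)\cdot\Spin_{2n-1}(R)$.
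\end{lemma}
\begin{proof}
Write $v=m+\mu$. Since $\mu(m)=-1$, the column $m$ is unimodular, and $\E(n,R)$ takes it to $e_n$. By \eqref{eichler}, the elements $1+te_{-i}e_{-n}$ with $0<i<n$ now bring $v$ to $e_n-e_{-n}$.
\end{proof}

\section{Proof of the main results}

All our counterexamples are instances of the following construction.

\begin{prop}\label{hull}
Let $A$ be a smooth domain of finite type over $k$, and let $d\geq0$. There is a regular noetherian domain $R\supset A$ such that
\begin{enumerate}
\item $\sr(R)=1$ and $\dim R\leq d$;
\item $R$ is a directed union of smooth $k$-algebras $B\supset A$ of finite type for which $\bar h(A)\to\bar h(B)$ is bijective.
\end{enumerate}
If $\CH^d(A)\neq0$, then $\dim R=d$.
\end{prop}

Let $B$ be a smooth $k$-domain of finite type. An {\it elementary extension} of $B$ is an algebra of one of the following two kinds:
\begin{itemize}
\item[(I)] $B[t,(a+tb)^{-1}]$, where $(a,b)$ is unimodular;
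\item[(II)] $B[t_1,\ldots,t_n,(a_1t_1+\ldots+a_nt_n)^{-1}]$, where the common zeros of the $a_i$ form a set of codimension $>d$, possibly empty.
\end{itemize}
The first kind lowers the stable rank. The second lowers the dimension, by a device which goes back to L.~Claborn's work on class groups \cite{Cl}, \cite{CF}.

\begin{lemma}\label{step}
If $B'$ is an elementary extension of $B$, then $\bar h(B)\to\bar h(B')$ is bijective.
\end{lemma}
\begin{proof}
Put $X=\Spec B$ and $X'=\Spec B'$. In case (I), $X'$ is the complement of the principal divisor $i\colon\Gamma\to X\times\mathbb A^1$ given by $a+tb=0$. Since $(a,b)$ is unimodular, $b$ is invertible on $\Gamma$. Hence the projection maps $\Gamma$ isomorphically onto the open set $\{b\neq0\}$ of $X$, and in particular $\Gamma$ is smooth. By (H2) the composite
$$h(X)\to h(X\times\mathbb A^1)\xrightarrow{\ i^*\ }h(\Gamma)$$
is onto. Thus $i^*$ is onto, and (H3) gives $i_*=0$. Now (H1) and (H2) show that $h(X)\cong h(X')$.

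In case (II) let $Z\subset X$ be the set of common zeros of the $a_i$. The subvariety $Y\subset X\times\mathbb A^n$ given by $\sum a_it_i=1$ is a torsor under a vector bundle over $X\setminus Z$, and $X'\cong Y\times\mathbb G_m$. By (H1), and by case (I) for the pair $(0,1)$, we get $h(X\setminus Z)\cong h(X')$. Finally, $\bar h(X)\cong\bar h(X\setminus Z)$ by (H2) and (H4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hull}]
We build rings $A=A_0\subset A_1\subset\ldots$, each a localization of a polynomial ring over $A$. Every $A_j$ will be a directed union of subalgebras, called {\it stages}, which are obtained from $A$ by finite chains of elementary extensions. The only stage of $A_0$ is $A$.

Suppose $A_j$ is built. For every stage of $A_j$ and every elementary extension of that stage, adjoin a separate set of variables to $A_j$ and invert the corresponding polynomial. This gives $A_{j+1}$. To form a stage of $A_{j+1}$, take a stage $B$ of $A_j$ and perform finitely many of these new extensions, each attached to a stage contained in $B$. The conditions in (I) and (II) are preserved by polynomial extension and by localization. So the result is again obtained by a chain of elementary extensions. These stages form a directed family with union $A_{j+1}$.

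Put $R=\bigcup A_j$. It is a domain, and (2) follows from Lemma~\ref{step}. A unimodular pair $(a,b)$ over $R$ is unimodular over some stage, so $a+tb$ is a unit of $R$ for some $t\in R$. Thus $\sr(R)=1$.

Every stage is a localization of the polynomial ring over $A$ in the variables it contains. Therefore, if $B\subset B'$ are stages, both $B'$ and $R$ are localizations of polynomial rings over $B$.

Let $\mathfrak p$ be a prime ideal of $R$. For every stage $B$ the height of $\mathfrak p\cap B$ is at most $d$. Otherwise its generators would define an extension of kind (II), and $\mathfrak p$ would contain a unit. Choose $B$ for which the height of $\mathfrak q=\mathfrak p\cap B$ is maximal. For any stage $B'\supset B$ the ideal $\mathfrak qB'$ is prime, has the same height as $\mathfrak q$, and is contained in $\mathfrak p\cap B'$. By maximality it equals $\mathfrak p\cap B'$. Hence $\mathfrak p=\mathfrak qR$.

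All primes of $R$ are thus finitely generated, and $R$ is noetherian by Cohen's theorem. The local homomorphism $B_{\mathfrak q}\to R_{\mathfrak p}$ is flat, and its closed fibre is a field. So $R_{\mathfrak p}$ is regular of dimension $\operatorname{ht}\mathfrak q\leq d$.

Finally, take a cycle representing a nonzero element of $\CH^d(A)$. It stays nonzero over every stage. Hence one of its components is a prime $\mathfrak q$ with $\mathfrak qR\neq R$, and $\mathfrak qR$ has height $d$.
\end{proof}

\begin{lemma}\label{obstruction}
Let $G=\GG(\Phi,-)$ over $k$, and let $\varphi\colon H\to G$ be a homomorphism from a smooth affine $k$-group. Suppose that $\alpha\in h(G)$ satisfies $\varphi^*\alpha=0$ and has nonzero image in $\bar h(G)$. Let $R$ be the ring of Proposition~\ref{hull} for $A=k[G]$. Then $H(R)\to\K_1(\Phi,R)$ is not surjective.
\end{lemma}
\begin{proof}
Let $g\in G(R)$ be the point given by the inclusion $k[G]\subset R$. Suppose that $g=\varphi(g')\prod_i x_{\beta_i}(\xi_i)$, where $g'\in H(R)$ and the $x_{\beta_i}(\xi_i)$ are root unipotents. This equality holds over one of the algebras $B$ of Proposition~\ref{hull}. The point $\varphi(g')\prod_i x_{\beta_i}(t\xi_i)\in G(B[t])$ is a homotopy between the morphisms $\varphi g'$ and $g$ from $\Spec B$ to $G$. By (H1),
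$$g^*\alpha=g'^*\varphi^*\alpha=0.$$
This is impossible, since $g^*\colon\bar h(G)\to\bar h(B)$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nontrivial}]
Apply Lemma~\ref{obstruction} with $h=\CH$, $d=3$, $H=1$ and a nonzero $\alpha\in\CH^3(G)$, which exists by Lemma~\ref{tables}.
\end{proof}

For spinor groups we need a topological calculation. Its cohomological part is H.~Hopf's argument on division algebras \cite{Ho}. Its cobordism part belongs to the method used for immersions of projective spaces in \cite{As} and \cite{Da}. We give a direct proof.

\begin{lemma}\label{euler}
Put $P=\RP^{2l-1}$. Let $L$ be the tensor product of the two tautological real line bundles on $P\times P$, and let $w=c_1(L\otimes\CC)\in\MU^2(P\times P)$. If $l\neq1,2,4$, then $w^l\neq0$. If $l$ is not a power of two, then even the image of $w^l$ in $H^{2l}(P\times P,\FF_2)$ is nonzero.
\end{lemma}
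\begin{proof}
The image in question is $(s+t)^{2l}\in\FF_2[s,t]/(s^{2l},t^{2l})$, which is nonzero unless $l$ is a power of two. So assume that $l=2m$ is a power of two and $m\geq4$.

Let $F$ be the formal group law of $\MU$ and $[2](x)=F(x,x)$. The ring
$$\MU^*(\CP^{l-1}\times\CP^{l-1})=\MU^*[u,v]/(u^l,v^l)$$
is concentrated in even degrees, and $w$ is the pullback of $F(u,v)$. The space $P$ is the circle bundle of the square of the tautological bundle on $\CP^{l-1}$. By the Gysin sequence, the even part of $\MU^*(P\times\CP^{l-1})$ is the quotient of the above ring by $[2](u)$. By a second Gysin sequence, the kernel of the map from this quotient to $\MU^*(P\times P)$ is generated by $[2](v)$. Hence $w^l=0$ would imply
\begin{equation}\label{member}
F(u,v)^l\in\bigl(u^l,\ v^l,\ [2](u),\ [2](v)\bigr).
\end{equation}
Since $F$ is universal, \eqref{member} would hold for every formal group law.

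Take $\Lambda=\ZZ[a,b]/I^2$, where $I=(2,a,b)$. Let $F$ now be the $2$-typical law over $\Lambda$ whose Araki generators are $a,b,0,0,\ldots$, see \cite[A2.2]{Ra}. Then $F(x,y)\equiv x+y$ modulo $I$, and $[2](x)$ is the formal sum of $2x$, $ax^2$ and $bx^4$. Since $I^2=0$ in $\Lambda$, we get
$$[2](x)=2x+ax^2+bx^4.$$
Since $l$ is even, in $\Lambda[u,v]/(u^l,v^l)$ we also get
$$F(u,v)^l=(u+v)^l=(u^m+v^m)^2=2u^mv^m.$$

Suppose that $2u^mv^m=f\cdot[2](u)+g\cdot[2](v)$. The elements $2,a,b$ form an $\FF_2$-basis of $I/I^2$. So the reductions of $f$ and $g$ to $\FF_2[u,v]/(u^l,v^l)$ satisfy
$$fu+gv=u^mv^m,\qquad fu^2+gv^2=0,\qquad fu^4+gv^4=0.$$
In characteristic two both $u$ and $v$ are roots of
$$x(x+u)(x+v)(x+u+v)=x^4+(u^2+uv+v^2)x^2+uv(u+v)x.$$
Combining the three equations with these coefficients gives $u^{m+1}v^{m+1}(u+v)=0$. This is false, because $m+2<l$.
\end{proof}

\begin{lemma}\label{kernel}
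Let $k=\CC$, $l\geq3$ and $l\neq4$. Let $G$ be $\Spin_{2l+1}$ or $\Spin_{2l+2}$. Then the restriction $\Omega^l(G)\to\Omega^l(\Spin_{2l})$ is not injective. If $l$ is not a power of two, the same holds for $\CH^l$.
\end{lemma}
\begin{proof}
Start with $G=\Spin_{2l+1}$. Let $Y\subset V_{2l+1}$ be the quadric $x_0^2+\sum_{i>0}x_ix_{-i}=1$, and define $\pi\colon G\to Y$ by $\pi(g)=ge_0$. The equations $x_0=-1$, $x_1=\ldots=x_l=0$ define a smooth subvariety $Z\subset Y$ of codimension $l$. Put $\alpha=\pi^*[Z]$. The map $\pi$ sends $\Spin_{2l}$ to the point $e_0\notin Z$, so $\alpha$ restricts to zero on $\Spin_{2l}$. We show that the topological image of $\alpha$ is nonzero.

The conditions $x_{-i}=\overline{x_i}$, $0\leq i\leq l$, define a Euclidean real form of $V_{2l+1}$. Its unit sphere $S^{2l}\subset Y(\CC)$ meets $Z(\CC)$ transversally in the single point $-e_0$. Hence $[Z]$ restricts on $S^{2l}$ to the class of a point, up to sign.

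Let $S^{2l-1}\subset S^{2l}$ be the equator orthogonal to $e_0$, and fix $y_0\in S^{2l-1}$. Let $T$ be the quotient of $S^{2l-1}\times S^{2l-1}\times S^{2l}$ by changes of an even number of signs. In the notation of Lemma~\ref{euler}, $T$ is the sphere bundle of $L^{\oplus(2l+1)}$ over $P\times P$. The Clifford product defines a continuous map
$$T\to G(\CC),\qquad (y_1,y_2,z)\mapsto z\,y_1y_2y_0.$$
The reflections in $y_0,y_1,y_2$ fix $e_0$. So the composite with $\pi$ sends $(y_1,y_2,z)$ to the reflection of $e_0$ in $z$. This is the projection $T\to\RP^{2l}$ followed by the map $\RP^{2l}\to S^{2l}$ which collapses $\RP^{2l-1}$.

Under the latter map the class of a point pulls back to the nonzero element of $\MU^{2l}(\RP^{2l})=H^{2l}(\RP^{2l},\ZZ)=\ZZ/2$. This element is the $l$-th power of the first Chern class of the complexified tautological bundle. That real line bundle pulls back to $L$ on $T$. Consequently $\alpha$ and $w^l$ have the same pullback to $T$.

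Suppose that this pullback is zero. Then $w^l$ comes, via the zero section, from the reduced cobordism of the Thom space of $(L\otimes\CC)^{\oplus l}\oplus L$. By the Thom isomorphism for the complex summand, $w^l=w^l\gamma$, where $\gamma\in\MU^0(P\times P)$ comes from the reduced cobordism of the Thom space of $L$. Such a class vanishes at a point. It is therefore nilpotent, $P\times P$ being a connected finite complex. Thus $w^l=0$, contrary to Lemma~\ref{euler}. So $\alpha\neq0$ in $\Omega^l(G)$.

The fibre of $T\to P\times P$ is $S^{2l}$, so pullback to $T$ is injective on $H^{2l}(-,\FF_2)$. If $l$ is not a power of two, Lemma~\ref{euler} therefore gives $\alpha\neq0$ in $\CH^l(G)$.

For $\Spin_{2l+2}$ it is enough to lift $\alpha$. The orbit map from $\Spin_{2l+2}$ to the quadric $q=-1$ is a $\Spin_{2l+1}$-torsor. Lemma~\ref{sphere}, applied to the function field of the quadric, provides a rational section. By homogeneity the torsor is trivial over an open neighbourhood $U$ of the base point. In the sequence
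$$h(\Spin_{2l+2})\to h(U\times\Spin_{2l+1})\to h(\Spin_{2l+1})$$
the first map is onto by (H2), and the second is split by the projection.
\end{proof}

The case $l=4$ is a real exception. The next lemma is a version over rings of the transitive action of the compact group $\Spin(9)$ on $S^{15}$.

\begin{lemma}\label{spinor}
If $\sr(R)\leq4$, then $\E(\rB_4,R)$ is transitive on the set of $\psi\in S$ with $Q(\psi)=1$.
\end{lemma}
\begin{proof}
We bring $\psi$ to $1+\omega$ by means of \eqref{short}. Write $\psi_4=c\,\omega$ and $p=\mathrm{pf}(\psi_2)$. By \eqref{kappa}, the four coordinates of $\psi_3$ together with $p$ form a unimodular column over $R/cR$. Hence there is $\xi\in M_4^*$ such that $\psi_3'=\psi_3+p\,\iota_\xi\omega$ is unimodular modulo $c$.

Put $m=\iota_\xi\psi_2$, so that $m\wedge\psi_2=p\,\iota_\xi\omega$. The element $1+me_0$ replaces $\psi_3$ by $\psi_3'$, and $\psi_4$ by
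$$\psi_4-m\wedge\psi_3=\psi_4-m\wedge\psi_3'.$$
After this step the five coordinates of $\psi_3$ and $\psi_4$ form a unimodular column.

An element $1+\mu e_0$ adds $\iota_\mu\psi_4$ to $\psi_3$ and preserves $\psi_4$. Since $\sr(R)\leq4$, we can thus make $\psi_3$ unimodular. A suitable $1+me_0$ then gives $\psi_4=\omega$, and a suitable $1+\mu e_0$ gives $\psi_3=0$. The elements $1+te_{-i}e_{-j}$ with $i,j>0$ preserve $\psi_3$ and $\psi_4$, and they allow us to make $\psi_2=0$. Now $Q(\psi)=1$ forces $\psi_0=1$. Finally, $1+me_0$ with $m=-\psi_1$ takes $\psi$ to $1+\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove the last assertion. Let $\sr(R)\leq4$ and $g\in\Spin_9(R)$. By Lemma~\ref{spinor} we may multiply $g$ on the left by an element of $\E(\rB_4,R)$ so that it fixes $1+\omega$. It then fixes $\kappa(1+\omega)=e_{-5}$. It also fixes $e_5-e_{-5}$, so $g\in\Spin_8(R)$. This settles $\rD_4\subset\rB_4$. Together with Lemma~\ref{sphere} for $n=5$, it settles $\rD_4\subset\rD_5$.

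Now let $\sr(R)\leq3$. By the above and by Lemma~\ref{sphere} for $n=4$, every class in $\K_1(\rB_4,R)$ is represented by some $g\in\Spin_8(R)$ which fixes $e_4-e_{-4}$. Then
$$ge_1=v+z(e_4+e_{-4}),\qquad v\in V_6,\quad q(v)=-z^2.$$
The vector $ge_1$ is unimodular, and $z^2$ lies in the ideal generated by the coordinates of $v$. So $v$ is unimodular. By \eqref{eichler}, the element $1-e_4e_0$ takes $ge_1$ to $v+z(e_{-4}+e_0)$. On this vector the elements $1+te_{-4}e_j$ with $1\leq|j|\leq3$ act by adding $t\langle v,e_j\rangle e_{-4}$. We can therefore make the coefficient of $e_{-4}$ equal to $1$. After applying a Weyl group element, we may assume that the coefficient of $e_1$ in $ge_1$ is a unit.

Then $g$ lies in the big cell of the parabolic subgroup stabilizing $Re_1$; this is the Chevalley--Matsumoto decomposition, see \cite{St}. The two unipotent radicals and the split torus lie in $\E(\rB_4,R)$. Hence the class of $g$ comes from $\GG(\rB_3,R)$. In each of the three cases the subsystem is unique up to the Weyl group, so the last assertion is proved.

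For types $\rA_l$ and $\rC_l$ the group $\K_1(\Phi,R)$ is trivial when $\sr(R)=1$. Thus (3) implies (1), which clearly implies (2). Assume now that (3) fails. We construct a counterexample to (2) with $k=\CC$.

\smallskip
{\it The cases $\Phi=\rG_2,\rB_4,\rD_5$.} All components of $\Psi$ have type $\rA_r$ or $\rC_2$. So $\GG(\Psi,R)$ is generated by root unipotents when $\sr(R)=1$, and Theorem~\ref{nontrivial} applies.

\smallskip
{\it The cases $\Phi=\rB_l,\rD_{l+1}$ with $l\geq3$, $l\neq4$.} Apply Lemmas~\ref{obstruction} and~\ref{kernel} with $h=\Omega$ and $d=\dim G$. If $l$ is not a power of two, take $h=\CH$ and $d=l$ instead. We obtain a ring $R$ for which the image $N$ of $\Spin_{2l}(R)$ is a proper subgroup of $\K_1(\Phi,R)$. It suffices to check that the group of each component of $\Psi$ maps into $N$.

Components of type $\rA_r$ have trivial image. A component of type $\rD_r$, $r\geq4$, is conjugate under the Weyl group to a subsystem of the standard $\rD_l$. A component of type $\rB_r$ occurs only for $\Phi=\rB_l$ and $r<l$. Its group fixes a vector $e_i+e_{-i}$ of norm one, and so is conjugate under $\GG(\Phi,\CC)=\E(\Phi,\CC)$ to a subgroup of $\Spin_{2l}$. These conjugations act trivially on $\K_1(\Phi,R)$.

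\smallskip
{\it The cases $\Phi=\rF_4,\rE_6,\rE_7,\rE_8$.} Apply Lemma~\ref{obstruction} with $h=\CH$, $H=\GG(\Psi,-)$ and $d=\deg\alpha$, choosing $\alpha$ by Lemma~\ref{tables}. For $\Phi=\rE_8$ take $\alpha$ of degree $6$ and order $5$. For the other three systems take $\alpha$ of degree $4$ and order $3$, provided that all components of $\Psi$ are classical. In both situations $\CH(H)$ has no elements of that order, so $\alpha$ restricts to zero. The only remaining embedding is $\rE_6\subset\rE_7$, and there any nonzero $\alpha$ of degree $5$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{others}]
Take $k=\CC$, and let $C$ be the variety of nonzero isotropic vectors in $V_{2n+2}$. It is a $\mathbb G_m$-torsor over the split projective quadric of dimension $2n$, which is cellular. Dividing the Chow ring of the quadric by the hyperplane class gives $\ZZ\oplus\ZZ\lambda$, where $\lambda$ has degree $n$ and is the class of a maximal isotropic subspace. Hence for every smooth $Y$
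\begin{equation}\label{kunneth}
\CH^n(Y\times C)=\CH^n(Y)\oplus\CH^0(Y)\,\lambda.
\end{equation}

Let $\chi\in\CH^n(\OO_{2n+2})$ be the pullback of $\lambda$ under $g\mapsto ge_{n+1}$. It is a torsion class, because both components of $\OO_{2n+2}$ are isomorphic to the semisimple group $\SO_{2n+2}$. Its restriction to $\SO_{2n+2}$ is nonzero modulo $2$. Indeed, $C(\CC)$ is homotopy equivalent to the real Stiefel manifold $\SO(2n+2)/\SO(2n)$. By the Gysin sequence, $\lambda$ is nonzero in its cohomology modulo $2$, and this cohomology embeds into that of $\SO(2n+2)$ by \cite{Bo}.

Let $C'$ be the affine variety of hyperbolic pairs $(v,v')$ in $V_{2n+2}$. It is a torsor over $C$ under the vector bundle $v^\perp/v$. Let $J$ be the affine variety of rank one projectors of $\CC^{n+1}$, which is a torsor under a vector bundle over $\mathbb P^n$. Define $R=R_n$ by Proposition~\ref{hull} for
$$A=\CC[\SO_{2n+2}\times C'\times J],\qquad d=n.$$
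Write $\CH^n(R)$ for the direct limit of the groups $\CH^n(B)$. It equals $\CH^n(A)$, and it contains $\CH^n$ of each of the three factors, since they have rational points. In particular $\dim R=n$. A class $\beta$ of degree $n$ on a smooth variety pulls back along any $R$-point $x$ to an element $\beta(x)\in\CH^n(R)$.

Let $(v,v')$ be the tautological hyperbolic pair over $R$. Then $\lambda(v)$ has infinite order, whereas $\lambda(ge_{n+1})=\chi(g)$ has finite order for every $g\in\OO_{2n+2}(R)$. So $v$ is not in the orbit of $e_{n+1}$. Hence the orthogonal complement $W$ of the pair is not isometric to $V_{2n}$, which proves (2). If $\asr(R)\leq n$, then $\OO_{2n+2}(R)$ is transitive on unimodular isotropic vectors, see \cite{St} or \cite[\S2.3]{Si2}. Therefore $\asr(R)>n$, and (1) follows from $\asr(R)\leq\dim R+1$.

By \eqref{kunneth}, the pullback of $\lambda$ under the action $\OO_{2n+2}\times C\to C$ equals $\chi\pm\lambda$ on each component. One sees this by restricting to $\OO_{2n+2}\times\{e_{n+1}\}$ and to the subvarieties $\{g\}\times C$. Thus $g\mapsto\chi(g)$ is a homomorphism $\OO_{2n+2}(R)\to\CH^n(R)/2$. It vanishes on $\OO_{2n}(R)$ and does not vanish on the tautological point of $\SO_{2n+2}(R)$. This proves (3).

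Finally, $\mathcal O(1)^{\oplus n}$ on $\mathbb P^n$ gives a projective $R$-module whose top Chern class is nonzero over every $B$. A unimodular element would be defined over some $B$ and would force that class to vanish. This proves (4).
\end{proof}

\section{Concluding remarks}

The proof also bounds the dimension of the counterexamples. For $\rD_l\subset\rD_{l+1}$ with $l$ not a power of two, our ring has dimension $l$. By Theorem~\ref{classical}, surjective stability holds over every noetherian ring of smaller dimension. For $\rD_5\subset\rE_6$, $\rE_6\subset\rE_7$ and $\rE_7\subset\rE_8$ we obtained the dimensions $4$, $5$ and $6$, while for $\rE_6\subset\rE_7$ surjectivity holds up to dimension $4$ by \cite{Pl}. So these bounds of Stein and Plotkin cannot be improved even among regular domains of stable rank one.

The following questions are left open.

\begin{problem}
Decide whether the list in Theorem~\ref{main} stays the same for algebras over a field of positive characteristic.
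\end{problem}

\begin{problem}
For $l=2^r\geq8$, find the least dimension of a noetherian ring of stable rank one over which surjective stability for $\rD_l\subset\rD_{l+1}$ fails.
\end{problem}

\begin{problem}
Decide whether the homology of the elementary groups $\E(\rD_l,R)$ stabilizes in every degree when $\sr(R)$ is finite.
\end{problem}

\end{document}
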